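\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={\arabic*.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Simplicial models for hyperbolic orbifolds via Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Senska's theorem that the thick part of a hyperbolic orbifold, together with its boundary, has a simplicial model of bounded degree whose size is linear in the volume. The thick part is triangulated using Voronoi cells, and a coloring argument then lowers the degree. Neither step involves the singular strata.

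The degree bound is $(n+1)3^n$ for every lattice in $\Isom(\Hy^n)$. Linear bounds on Betti numbers and torsion follow, and for arithmetic, non-uniform lattices all constants depend on $n$ alone.
\end{abstract}
\maketitle

\section{Introduction}

In negative curvature, a space of small volume cannot have much homology. The model result is due to Gromov \cite{BGS}: the Betti numbers of a complete, finite-volume $n$-manifold $M$ with curvature $-1\le K<0$ satisfy
\[
b_k(M;\K)\le C(n)\cdot\Vol(M)
\]
over every field $\K$. Samet \cite{Samet} carried the linear bound over to orbifolds in characteristic $0$, and Kapon and Slutsky \cite{KS} recently did so in every characteristic.

Bounds on torsion come from a stronger kind of statement, namely that the thick part has the homotopy type of a small simplicial complex. Such models were built for manifolds by Gelander \cite{Gelander} and by Bader, Gelander and Sauer \cite{Sauer}, and for hyperbolic orbifolds by Senska \cite{Senska}. All of them are nerves of good covers. For orbifolds a good cover is hard to find. In \cite{Senska}, following \cite{Samet}, the balls are centered on the singular strata and have a different radius for each dimension. Near the cusps they are then elongated, so that their union is compatible with a flow, and the intersections of the various kinds of sets are analyzed case by case.

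We prove the main theorem of \cite{Senska} without a good cover. Let $n\ge2$ and let $\Gamma<\Isom(\Hy^n)$ be a lattice. Suppose that its finite subgroups have order at most $\eta$ and that its hyperbolic elements have translation length at least $\nu>0$. Write $M=\Hy^n/\Gamma$, and let $M_+$ be the thick part, whose definition is recalled in Section \ref{sec:thick}.

\begin{thmA}[see Theorem \ref{thm:main}]
The pair $(M_+,\partial M_+)$ is homotopy equivalent to a simplicial pair $(S,S')$ in which $S$ has at most $C\cdot\Vol(M)$ vertices, each of degree at most $D$. Here $C=C(n,\eta,\nu)$ and $D=(n+1)3^n$. If $\Gamma$ is arithmetic and non-uniform, $C$ can be taken to depend on $n$ alone.
\end{thmA}

This is slightly stronger than the original statement, in which $D$ may also depend on $\nu$. The homology bounds of \cite{Senska} follow by counting simplices.

\begin{thmA}[see Theorem \ref{thm:homology}]
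For every $k\ge0$ and every field $\K$, both $b_k(M;\K)$ and $\log|\tors H_k(M;\Z)|$ are at most $E\cdot\Vol(M)$, where $E=E(n,\eta,\nu)$. If $\Gamma$ is arithmetic and non-uniform, $E$ can be taken to depend on $n$ alone.
\end{thmA}

The proof has two steps. First, we form the Voronoi decomposition of $\Hy^n$ whose sites are the points of a $\Gamma$-invariant net together with one horoball at each parabolic fixed point. The cells of the net points are compact convex polytopes, and a vertical stretch in each cusp carries the thick part onto their union. Since the decomposition is canonical, its second barycentric subdivision descends to $M$, wherever the singular strata may lie. The resulting triangulation has linear size, but its degree bound depends on $\eta$.

Second, we remove this dependence by a purely combinatorial construction. The simplices meeting at a vertex are moved apart in auxiliary directions, to positions given by a coloring. This preserves the homotopy type and multiplies the number of vertices by a constant.

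\subsection{Structure of the paper}

Section \ref{sec:prelim} lists the classical results we use. Section \ref{sec:thick} derives from them the little we need about the thin part. The two steps above are carried out in Section \ref{sec:model}, and Section \ref{sec:appl} deduces the homology bounds. No result of \cite{Senska} is used.

\subsection{Acknowledgement}

Both steps build on earlier ideas. Triangulating a thick part through Voronoi cells goes back to J{\o}rgensen and Thurston, see \cite{KR}. The closest precedent for the first step is the work of Alpert and Belolipetsky \cite{AB}, who subdivide an equivariant Voronoi complex to triangulate closed hyperbolic $3$-orbifolds. Their degree bound rests on the classification of the finite subgroups of $SO(3)$. The use of horoballs as sites is familiar from Epstein and Penner \cite{EP}; for surfaces with several kinds of sites, see Lutz \cite{Lutz}.

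The second step is a finite, relative variant of a construction of Chen \cite{Chen}. Following Whitehead, he spreads cells along rays according to a coloring and obtains a degree bound in terms of the dimension. Our version needs no induction over skeleta, because it places the cells on coordinate planes, as is done for chain complexes in the theory of layer codes \cite{WB,YBW}. Berdnikov \cite{Berdnikov} has a related result for complexes of arbitrary degree. Finally, the pigeonhole argument in Lemma \ref{lem:finite} is the one behind \cite[Lemma 2.3]{Samet}, and the arithmetic bounds of Lemma \ref{lem:arith} are essentially those of Gelander \cite{Gelander}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X=\Hy^n$. We write $B(x,r)$ for the open ball of radius $r$ around $x$ and $\beta(r)$ for its volume. The displacement function $d_\gamma(x)=d(x,\gamma x)$ of an isometry $\gamma$ is $2$-Lipschitz, and we have $d_{\gamma^{-1}}=d_\gamma$ and $d_{\gamma\gamma'}\le d_\gamma+d_{\gamma'}$.

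By \textbf{coordinates at} $z\in\partial X$ we mean upper half space coordinates $(u,t)\in\R^{n-1}\times\R_{>0}$ in which $z=\infty$. Distances are given by
\begin{equation}\label{eq:dist}
\cosh d\big((u,t),(u',t')\big)=\frac{|u-u'|^2+t^2+t'^2}{2tt'}.
\end{equation}
In particular, $(u,t)$ and $(u,t')$ have distance $|\log(t/t')|$, while the distance $d$ between $(u,t)$ and $(u',t)$ satisfies $\sinh(d/2)=|u-u'|/(2t)$.

The following two theorems are classical; see \cite{BGS}, \cite{Bowditch} and \cite{Ratcliffe}.

\begin{thm}[Margulis lemma]\label{thm:margulis}
There is $\eps(n)>0$ with the following property. Let $G<\Isom(X)$ be discrete and generated by elements that move a given point by less than $\eps(n)$. Then $G$ is finite, or $G$ preserves a geodesic, or $G$ contains a parabolic element and fixes its fixed point. In particular, all parabolic elements of $G$ have the same fixed point.
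\end{thm}

Let $\Pi\subseteq\partial X$ be the set of fixed points of parabolic elements of the lattice $\Gamma$. It is empty if $\Gamma$ is uniform.

\begin{thm}[Cusp groups; Bieberbach]\label{thm:cusp}
In coordinates at $z\in\Pi$, the stabilizer $\Gamma_z$ acts by $(u,t)\mapsto(\gamma u,t)$, as a discrete cocompact group of Euclidean isometries of $\R^{n-1}$. Its translations form a subgroup of index at most $I=I(n)$.
\end{thm}

We will also use Minkowski's lemma: reduction modulo $3$ is injective on finite subgroups of $\GL_k(\Z)$.

A \textbf{polytopal complex} is a locally finite family of compact convex polytopes which is closed under passing to faces and in which any two members that meet do so in a common face. The Klein model identifies convex polytopes in $X$ with Euclidean ones. A finite polytopal complex has a triangulation without new vertices, and this restricts to a triangulation of every subcomplex \cite[Proposition 2.9]{RS}. The \textbf{degree} of a vertex in a simplicial complex is the number of edges containing it.

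\section{Thick-thin decomposition}\label{sec:thick}

We fix the two scales
\[
\eps:=\tfrac12\min(\eps(n),\nu)\qquad\text{and}\qquad r:=\frac{\eps}{4I}.
\]
A \textbf{choice of levels} is a conjugation-invariant function $\lambda\colon\Gamma\to(0,2\eps]$ with $\inf\lambda>0$. Constant functions are allowed. Put
\[
\Gamma_\lambda(x):=\langle\gamma\in\Gamma: d_\gamma(x)<\lambda(\gamma)\rangle .
\]
Fix any choice of levels $\lambda_0\le\eps$. The \textbf{thick parts} of $X$ and $M$ are
\[
X_+:=\{x\in X:\Gamma_{\lambda_0}(x)\text{ is finite}\}\qquad\text{and}\qquad M_+:=X_+/\Gamma,
\]
and $\partial M_+=\partial X_+/\Gamma$ is the frontier of $M_+$ in $M$. The thick part of \cite{Senska} is the case where $\lambda_0$ equals $\eps$ on elements of infinite order and a fixed fraction of $\eps$ on the others. Our constants will not depend on $\lambda_0$.

For $z\in\Pi$ and a choice of levels $\lambda$, let
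\[
T_z(\lambda):=\{x\in X:\langle\gamma\in\Gamma_z: d_\gamma(x)<\lambda(\gamma)\rangle\text{ is infinite}\},\qquad U_z:=T_z(2\eps).
\]

\begin{lem}\label{lem:thin}
The sets $T_z(\lambda)$ have the following properties.
\begin{enumerate}
\item In coordinates at $z$, we have $T_z(\lambda)=\{t>h(u)\}$ for a continuous function $h\colon\R^{n-1}\to\R_{>0}$.
\item The sets $U_z$, $z\in\Pi$, are pairwise disjoint and form a locally finite family.
\item If $\lambda\le\eps$, then $\Gamma_\lambda(x)$ is infinite if and only if $x\in T_z(\lambda)$ for some $z\in\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
1. For $\gamma\in\Gamma_z$, the condition $d_\gamma(u,t)<\lambda(\gamma)$ reads
\[
t>h_\gamma(u):=\frac{|\gamma u-u|}{2\sinh(\lambda(\gamma)/2)} .
\]
At each point it holds for only finitely many $\gamma$. So $T_z(\lambda)=\{t>h(u)\}$ with $h=\inf_\Sigma\max_{\gamma\in\Sigma}h_\gamma$, where $\Sigma$ runs over the finite subsets of $\Gamma_z$ that generate an infinite group. The $h_\gamma$ have a common Lipschitz constant, so $h$ is continuous. Every $\Sigma$ contains an element that moves $u$, and the orbit $\Gamma_zu$ is discrete. Hence $h(u)>0$.

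2. If $x\in U_z$, then $\Gamma_{2\eps}(x)$ contains an infinite subgroup of $\Gamma_z$, hence a nontrivial translation. This is a parabolic element fixing $z$. By Theorem \ref{thm:margulis}, the group $\Gamma_{2\eps}(x)$ therefore determines $z$, which proves disjointness. Only finitely many groups $\Gamma_{2\eps}(x)$ occur as $x$ varies in a compact set, which proves local finiteness.

3. One direction is trivial. For the other, let $G=\Gamma_\lambda(x)$ be infinite. By Theorem \ref{thm:margulis} it suffices to show that $G$ preserves no geodesic, since then all its generators lie in one $\Gamma_z$. Suppose $G$ preserves a geodesic $c$, and let $y$ be the point of $c$ nearest to $x$. The projection to $c$ is equivariant and $1$-Lipschitz, so the generators move $y$ by less than $\nu/2$. An element of $\Gamma$ that translates $c$ nontrivially moves $y$ by at least $\nu$. Hence each generator acts on $c$ trivially or as a reflection. Any two of these reflections agree, because their product moves $y$ by less than $\nu$. Thus $G$ fixes a point of $c$ and is finite, a contradiction.
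\end{proof}

Let $H_z$ be the set of points moved by less than $\eps$ by some nontrivial translation in $\Gamma_z$. This is an open horoball. From now on we scale the coordinates at $z$ so that
\[
H_z=\{t>1\}.
\]
They are then unique up to a Euclidean isometry in $u$. Since displacement functions are $2$-Lipschitz,
\begin{equation}\label{eq:room}
U_z\text{ contains the open $\eps/2$-neighborhoods of $H_z$ and of $T_z(\lambda_0)$.}
\end{equation}
We set $X_0:=X\setminus\bigcup_{z\in\Pi}H_z$.

\begin{lem}\label{lem:finite}
For every $x\in X_0$, the group $\Gamma_r(x)$ has order at most $\eta$.
\end{lem}

\begin{proof}
We have to show that it is finite. If not, then by Lemma \ref{lem:thin} there is $z\in\Pi$ such that $\Sigma=\{\gamma\in\Gamma_z:d_\gamma(x)<r\}$ generates an infinite group. As $\Sigma$ is symmetric and contains the identity, the product sets $\{1\}\subset\Sigma\subset\Sigma^2\subset\cdots$ increase strictly, so $|\Sigma^I|>I$. Two elements of $\Sigma^I$ thus lie in the same coset of the translation subgroup. Their quotient is a nontrivial translation that moves $x$ by less than $2Ir<\eps$. Hence $x\in H_z$, a contradiction.
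\end{proof}

\section{Efficient simplicial model}\label{sec:model}

We replace $X_+$ by a union $W$ of convex polytopes, triangulate $W/\Gamma$, and then lower the degree.

\subsection{Choosing the net}

Put $N:=\lceil\eta\,\beta(3r)/\beta(r/2)\rceil$.

\begin{lem}\label{lem:net}
There is a $\Gamma$-invariant set $P\subseteq X_0$ such that:
\begin{enumerate}
\item $P$ consists of at most $\eta\Vol(M)/\beta(r/2)$ orbits.
\item Every ball of radius $2r$ contains at most $N$ points of $P$.
\item Every point of $X_0$ has distance less than $r$ from $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P\subseteq X_0$ be any invariant set in which points of different orbits have distance at least $r$. If $p\in P$ and $\gamma B(p,r/2)$ meets $B(p,r/2)$, then $\gamma\in\Gamma_r(p)$. By Lemma \ref{lem:finite}, this has two consequences.

First, $B(p,r/2)\to M$ is at most $\eta$-to-one, so its image has volume at least $\beta(r/2)/\eta$. The images belonging to different orbits are disjoint, which gives 1. Second, the balls $B(p,r/2)$, $p\in P$, cover each point of $X$ at most $\eta$ times. Those with center in $B(x,2r)$ lie in $B(x,3r)$, which gives 2. By 1.\ we can choose $P$ maximal, and then 3.\ holds.
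\end{proof}

\subsection{Constructing the triangulation}

To the \textbf{sites} $p\in P$ and $z\in\Pi$ we attach the functions
\[
f_p(x):=\cosh d(x,p)\qquad\text{and}\qquad f_z(u,t):=1/t,
\]
the latter in coordinates at $z$. Let $g:=\min_{p\in P}f_p=\cosh d(\cdot,P)$ and define
\begin{align*}
W&:=\{x\in X: g(x)\le f_z(x)\text{ for all }z\in\Pi\},\\
V_p&:=\{x\in X: f_p(x)\le f_s(x)\text{ for all }s\in P\cup\Pi\}.
\end{align*}
These sets are closed, $W=\bigcup_{p\in P}V_p$, and $\gamma V_p=V_{\gamma p}$ for $\gamma\in\Gamma$. We have $g\ge1$ everywhere, while $f_z<1$ exactly on $H_z$. Hence $W\subseteq X_0$, and with Lemma \ref{lem:net} we get
\begin{equation}\label{eq:small}
p\in V_p\subseteq B(p,r).
\end{equation}

\begin{lem}\label{lem:homeo}
There is a $\Gamma$-equivariant homeomorphism of $X$ that maps $X_+$ onto $W$. Moreover,
\[
\partial W=\{x\in W: g(x)=f_z(x)\text{ for some }z\in\Pi\}.
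\]
\end{lem}

\begin{proof}
Fix $z\in\Pi$ and write $p=(u_p,t_p)$ in coordinates at $z$. By \eqref{eq:dist},
\[
\frac{g}{f_z}(u,t)=\min_{p\in P}\frac{|u-u_p|^2+t^2+t_p^2}{2t_p}.
\]
This function is continuous, strictly increasing in $t$, and at least $1$ for $t=1$. By \eqref{eq:room}, the point $(u,e^{-r})$ lies in $U_z\setminus H_z\subseteq X_0$, so there the function is less than $e^{-r}\cosh r<1$. It therefore takes the value $1$ at a unique height $b_z(u)\in(e^{-r},1]$, and strict monotonicity makes $b_z$ continuous. So
\[
X\setminus W=\bigcup_{z\in\Pi}\{t>b_z(u)\},\qquad\text{with}\quad\{t\ge b_z(u)\}\subseteq U_z .
\]
Since the $U_z$ are disjoint and locally finite, $\partial W$ is the union of the graphs of the $b_z$. This is the second claim.

By Lemma \ref{lem:thin} we can write $U_z=\{t>a_z(u)\}$ and $T_z(\lambda_0)=\{t>h_z(u)\}$, and $X\setminus X_+$ is the union of the sets $T_z(\lambda_0)$. We have just seen that $a_z<b_z$, and $a_z<h_z$ by \eqref{eq:room}. On the closure of $U_z$ define
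\[
\Phi(u,t):=\Big(u,\ a_z(u)+\frac{b_z(u)-a_z(u)}{h_z(u)-a_z(u)}\,\big(t-a_z(u)\big)\Big).
\]
This is a homeomorphism of $\overline{U_z}$ that fixes $\partial U_z$ pointwise and maps $T_z(\lambda_0)$ onto $\{t>b_z(u)\}$. By disjointness and local finiteness, these maps extend by the identity to a homeomorphism $\Phi$ of $X$, and $\Phi(X_+)=W$. Each $\gamma\in\Gamma$ carries the coordinates and the three functions at $z$ to those at $\gamma z$, so $\Phi$ is equivariant.
\end{proof}

\begin{lem}\label{lem:cells}
Each $V_p$ is a compact convex polytope with at most $2^{N+1}$ faces, and it meets $V_q$ for at most $N$ points $q\in P$. The faces of all the $V_p$ form a polytopal complex $\mathcal V$, of which $\partial W$ is a subcomplex.
\end{lem}

\begin{proof}
For a site $s\ne p$, the set $\{f_p\le f_s\}$ is a closed half space with boundary $\{f_p=f_s\}$. This is clear for $s\in P$. For $s=z\in\Pi$ we have $t_p\le1$ in coordinates at $z$, and the set is the Euclidean half ball
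\[
|u-u_p|^2+t^2\le 2t_p-t_p^2 .
\]

Call $q\in P$ \emph{near} if $d(p,q)<2r$, and call $z\in\Pi$ near if $d(p,H_z)<2r$. At most $N$ points are near. At most one $z$ is near, since $p\in U_z$ for such a $z$ by \eqref{eq:room}. If a site $s$ is not near, then $f_p<\cosh r<f_s$ on $B(p,r)$; for $s=z$ this follows from $f_z=\exp d(\cdot,H_z)$ outside $H_z$.

Let $V$ be the convex set defined by the inequalities $f_p\le f_s$ with $s$ near. By the above and \eqref{eq:small}, $V_p=V\cap B(p,r)$. So $V_p$ is nonempty, closed and open in $V$, whence $V_p=V$. Thus $V_p$ is a compact polytope defined by at most $N+1$ inequalities, and it has at most $2^{N+1}$ faces. By \eqref{eq:small}, it meets $V_q$ only if $q$ is near.

For every site $s$, the set $V_p\cap\{f_p=f_s\}$ is empty or a face of $V_p$. For $s=q\in P$ it equals $V_p\cap V_q$, which by symmetry is then also a face of $V_q$. Hence $\mathcal V$ is a polytopal complex. By Lemma \ref{lem:homeo}, $V_p\cap\partial W$ is the union of the sets $V_p\cap\{f_p=f_z\}$ with $z\in\Pi$. So $\partial W$ is a subcomplex.
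\end{proof}

We call a simplicial complex \textbf{$n$-typed} if each vertex $v$ is given a type $i(v)\in\{0,\dots,n\}$ in such a way that adjacent vertices have different types.

\begin{lem}\label{lem:triang}
There are constants $A$ and $C_0$, depending only on $n$, $\eta$ and $\nu$, such that $(M_+,\partial M_+)$ is homeomorphic to a simplicial pair $(K,L)$, where $K$ is $n$-typed and has at most $C_0\Vol(M)$ vertices, all of degree at most $A$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:homeo}, it suffices to triangulate $(W/\Gamma,\partial W/\Gamma)$. As the barycenter of a polytope we take the normalized sum of its vertices in the hyperboloid model. Then $\Gamma$ acts simplicially on the first and second barycentric subdivisions $\mathcal V'$ and $\mathcal V''$ of $\mathcal V$.

Label each vertex of $\mathcal V'$ by the dimension of the polytope it comes from. The labels are $\Gamma$-invariant, and they are distinct on each simplex $\sigma$. So if $\gamma\in\Gamma$ maps one face of $\sigma$ to another, then the two faces coincide and are fixed pointwise. It follows that every closed simplex of $\mathcal V'$ embeds in $W/\Gamma$, and that the images are the cells of a regular CW structure on $W/\Gamma$. The barycentric subdivision of a regular CW complex is a simplicial complex. Here it is $K:=\mathcal V''/\Gamma$, and it is $n$-typed by the dimensions of the cells. The image $L$ of $\partial W$ is a subcomplex.

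By Lemma \ref{lem:cells}, the number of simplices of $\mathcal V''$ in one $V_p$ is at most some $N'$ depending only on $N$, and every vertex of $\mathcal V''$ lies in at most $N$ of the $V_p$. Each edge at a vertex of $K$ lifts to an edge at a chosen lift of that vertex. So $K$ has degree at most $A:=NN'$. It has at most $N'\,|P/\Gamma|$ vertices, and by Lemma \ref{lem:net} we can take $C_0:=N'\eta/\beta(r/2)$.
\end{proof}

\subsection{Lowering the degree}

The idea is easily seen for graphs, where one can replace each vertex by a path and attach its edges at different points of that path. In dimension $n$ we replace each vertex by an $n$-dimensional cube.

\begin{lem}\label{lem:degree}
Let $(K,L)$ be a simplicial pair, where $K$ is $n$-typed and has $m$ vertices, all of degree at most an integer $A\ge1$. Then $(K,L)$ is homotopy equivalent to a simplicial pair $(S,S')$, where $S$ has dimension at most $n$ and has $(A^2+1)^n m$ vertices, all of degree at most $(n+1)3^n$.
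\end{lem}

\begin{proof}
At most $A^2$ other vertices lie within two edges of a given one. So we can greedily choose colors $c(v)\in\{0,\dots,A^2\}$ such that, for each $v$, the vertices equal or adjacent to $v$ all have different colors. Subdivide $Q:=[0,A^2]^{n+1}$, with coordinates $y_0,\dots,y_n$, into unit cubes. For a simplex $\sigma$ of $K$ let
\[
Q_\sigma:=\{y\in Q: y_{i(v)}=c(v)\text{ for all vertices $v$ of }\sigma\}.
\]
The vertices of $\sigma$ have different types, so $Q_\sigma$ is a convex subcomplex of $Q$ of dimension $n-\dim\sigma$. If $\tau$ is a face of $\sigma$, then $Q_\tau\supseteq Q_\sigma$. Put
\[
S:=\bigcup_{\sigma\in K}\sigma\times Q_\sigma\qquad\text{and}\qquad S':=\bigcup_{\sigma\in L}\sigma\times Q_\sigma .
\]
These are subcomplexes of the polytopal complex $K\times Q$, of dimension at most $n$. We triangulate them without new vertices.

\emph{Size and degree.} The vertices of $S$ are the pairs $(v,y)$ with $v$ a vertex of $K$ and $y\in Q_v\cap\Z^{n+1}$. There are $(A^2+1)^nm$ of them. If $(w,y')$ is adjacent to $(v,y)$, then both lie in a cell $\sigma\times\omega$, where $\omega$ is a cube of $Q_\sigma$. So $w$ is equal or adjacent to $v$, and $c(w)=y_{i(w)}$. This leaves at most one $w$ of each type. Moreover, $y'-y$ lies in $\{-1,0,1\}^{n+1}$ and vanishes in the coordinate $i(v)$. Hence $(v,y)$ has degree at most $(n+1)3^n$.

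\emph{Homotopy type.} For a point $x\in K$, let $x_v$ denote its barycentric coordinates and $\supp x$ the smallest simplex containing it. Then $(x,y)\in S$ if and only if $y\in Q_{\supp x}$. Let $\pi\colon S\to K$ be the projection. With $\theta:=1/(n+2)$, define continuous maps $\varphi\colon K\to K$ and $\psi\colon K\to Q$ by
\[
\varphi(x)_v:=\frac{\max(x_v-\theta,0)}{\sum_w\max(x_w-\theta,0)},\qquad
\psi(x)_j:=\sum_{i(v)=j}\min(x_v/\theta,1)\,c(v).
\]
The denominator is positive because some $x_w$ is at least $1/(n+1)$. The sum defining $\psi(x)_j$ has at most one nonzero term, so $\psi(x)\in Q$. If $\varphi(x)_v>0$, then $x_v>\theta$ and thus $\psi(x)_{i(v)}=c(v)$. Therefore $s:=(\varphi,\psi)$ maps $K$ into $S$.

Since $\supp\varphi(x)\subseteq\supp x$, the map $\pi s=\varphi$ is homotopic to the identity along straight lines. For $s\pi$, move $(x,y)\in S$ along the two segments
\[
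(x,y)\ \longrightarrow\ (\varphi(x),y)\ \longrightarrow\ (\varphi(x),\psi(x))=s\pi(x,y).
\]
The first lies in $\supp x\times Q_{\supp x}$, and the second lies in the convex set $\{\varphi(x)\}\times Q_{\supp\varphi(x)}$. So both lie in $S$. In all these maps and homotopies the $K$-coordinate stays in $\supp x$, so they respect $L$ and $S'=\pi^{-1}(L)$. Hence $\pi$ is a homotopy equivalence of pairs.
\end{proof}

\subsection{The main result}

It remains to bound $\eta$ and $\nu$ in the arithmetic case. Let $\mathfrak g$ be the Lie algebra of $\Isom(X)$. We use the standard fact that no compact factors are needed to define a non-uniform arithmetic lattice $\Gamma$. That is, up to isogeny and commensurability, $\Gamma$ is the group of integer points of a $\mathbb Q$-form of $\Isom(X)^0$ \cite[Corollary 5.3.2]{Morris}. In particular, a finite index subgroup $\Gamma_0$ of $\Gamma$ preserves a full $\Z$-lattice in $\mathfrak g$ under the adjoint action.

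\begin{lem}\label{lem:arith}
For arithmetic, non-uniform $\Gamma$, the constants $\eta$ and $\nu$ can be chosen to depend only on $n$.
\end{lem}

\begin{proof}
We may assume that $\Gamma_0$ is normal in $\Gamma$. The additive subgroup of $\End(\mathfrak g)$ generated by $\Ad(\Gamma_0)$ is discrete, of rank $k\le(\dim\mathfrak g)^2$. The group $\Gamma$ acts on it by conjugation, which gives a homomorphism $\rho\colon\Gamma\to\GL_k(\Z)$. As $\Ad$ is faithful, an element of $\ker\rho$ centralizes $\Gamma_0$. It then fixes the attracting fixed points of the hyperbolic elements of $\Gamma_0$, and these are dense in $\partial X$. So $\rho$ is injective, and by Minkowski's lemma finite subgroups of $\Gamma$ have order at most $3^{k^2}$.

Let $\gamma\in\Gamma$ be hyperbolic with translation length $\ell\le1$. Then $\Ad(\gamma)$ is diagonalizable over $\mathbb C$, with eigenvalues of modulus $1$ and $e^{\pm\ell}$. Hence $\rho(\gamma)$ is diagonalizable, with eigenvalues of modulus $e^{j\ell}$ for integers $|j|\le2$. Being an integer matrix of infinite order, it has unbounded powers, so its spectral radius is $e^\ell$ or $e^{2\ell}$. There are only finitely many monic integer polynomials of degree at most $(\dim\mathfrak g)^2$ with all roots of modulus at most $e^2$. Thus $\ell$ lies in a finite set of positive numbers that depends only on $n$.
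\end{proof}

\begin{thm}\label{thm:main}
There is a constant $C=C(n,\eta,\nu)$ such that $(M_+,\partial M_+)$ is homotopy equivalent, as a pair, to a simplicial pair $(S,S')$, where $S$ has dimension at most $n$ and at most $C\cdot\Vol(M)$ vertices, all of degree at most $D=(n+1)3^n$. For arithmetic, non-uniform $\Gamma$, the constant $C$ depends only on $n$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:degree} to the triangulation of Lemma \ref{lem:triang}, and take $C:=(A^2+1)^nC_0$. The last statement follows from Lemma \ref{lem:arith}.
\end{proof}

\section{Applications}\label{sec:appl}

We conclude with the bounds on the homology of the underlying space of $M$. The argument is the usual one, compare \cite[Lemma 5.2]{Sauer}.

\begin{thm}\label{thm:homology}
There is a constant $E=E(n,\eta,\nu)$ such that
\[
b_k(M;\K)\le E\cdot\Vol(M)\qquad\text{and}\qquad\log|\tors H_k(M;\Z)|\le E\cdot\Vol(M)
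\]
for all $k\ge0$ and all fields $\K$. For arithmetic, non-uniform $\Gamma$, the constant $E$ depends only on $n$.
\end{thm}

\begin{proof}
Sliding each $T_z(\lambda_0)=\{t>h_z(u)\}$ vertically onto the graph of $h_z$ is an equivariant deformation retraction of $X$ onto $X_+$. Hence $M\simeq M_+\simeq S$, with $S$ as in Theorem \ref{thm:main}. The complex $S$ has at most $2^DC\Vol(M)$ simplices, and this number bounds every Betti number.

The torsion of $H_k(S;\Z)$ is that of the cokernel of the boundary matrix $\partial_{k+1}$. If this matrix has rank $m$, the order of the torsion is the greatest common divisor of its $m\times m$ minors. Each column has at most $n+1$ nonzero entries, all equal to $\pm1$. By Hadamard's inequality, the minors have absolute value at most $(n+1)^{m/2}$. Since $m\le2^DC\Vol(M)$, we can take $E:=2^DC\log(n+1)$.
\end{proof}

\end{document}
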